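\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Thermostated many-body systems]{Non-Ergodicity of Thermostated
Many-Body Systems at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H(q,p)=\frac12|p|^2+V(q)$ be a smooth mechanical Hamiltonian with
any number of degrees of freedom. Suppose that $V$ has a local minimum
whose normal frequencies satisfy finitely many explicit inequations.
At every temperature, and for every sufficiently small thermostat mass
$Q$, the Nos\'e--Hoover flow of $H$ is shown to have a positive-measure
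set of invariant tori that lie within distance $2\sqrt Q$ of the
minimum. No integrability or near-integrability of $H$ is assumed. It
follows that the thermostat is not ergodic for generic potentials, for
Lennard-Jones fluids in a generic external field, and for
Fermi--Pasta--Ulam chains of every length with fixed ends.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Molecular dynamics at constant temperature estimates averages over the
Gibbs measure by following a single trajectory. Let $M$ be a smooth
Riemannian $n$-manifold, $V:M\to\R$ a smooth potential, and
$H=\frac12|p|^2+V(q)$. A standard way to generate the trajectory is the
thermostat of Nos\'e \cite{Nose} and Hoover \cite{Hoover},
\begin{equation}\label{eq:nh}
\dot q=H_p,\qquad \dot p=-H_q-\xi p,\qquad Q\dot\xi=|p|^2-nT .
\end{equation}
Here $T>0$ is the temperature, Boltzmann's constant is $1$, and the
thermostat mass $Q>0$ is chosen by the user. The flow preserves the
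measure
\begin{equation}\label{eq:mu}
d\mu=\exp\bigl(-(H+\tfrac12Q\xi^2)/T\bigr)\,dq\,dp\,d\xi ,
\end{equation}
whose marginal on $T^*M$ is a multiple of the Gibbs measure. The method
is justified when \eqref{eq:nh} is ergodic for $\mu$.

Numerical work showed at the outset that ergodicity fails for the
harmonic oscillator \cite{Hoover,PHV}. Posch, Hoover and Vesely
\cite{PHV} regarded that system as a borderline case, and suggested
that slightly more complicated systems behave in accord with
statistical mechanics. This leaves the question that matters in
applications: is \eqref{eq:nh} ergodic for an interacting many-body
system, at a temperature where the system is far from integrable?

To my knowledge, all of the rigorous results so far rest on exact or
approximate first integrals of $H$. Legoll, Luskin and Moeckel found
invariant tori for large $Q$, first for the harmonic oscillator
\cite{LLM1} and then for other systems with $n=1$ \cite{LLM2}; see also
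\cite{B3}. They also showed that an integral of $H$ which is
homogeneous in $p$ produces an integral of \eqref{eq:nh}. Butler found
tori for smooth potentials on the circle \cite{B1} and on flat tori
\cite{B2} when $T$ is so large that the particles are nearly free. In
\cite{B4} he treated completely integrable Hamiltonians for large $Q$,
and rotationally invariant systems on surfaces for almost all $Q$. None
of these theorems applies to a non-integrable system without symmetry
at a prescribed temperature.

\subsection{The strong-coupling limit}

This paper answers the question in the negative, at every temperature,
when $Q$ is small. Let $q_*$ be a non-degenerate local minimum of $V$,
and let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of the
Hessian of $V$ at $q_*$ with respect to the metric. Call $q_*$
\emph{admissible} if
\begin{equation}\label{eq:adm}
\lambda_1>\lambda_2>\dots>\lambda_n
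\qquad\text{and}\qquad
\lambda_i+\lambda_j\ne\lambda_1\quad(2\le i\le j\le n).
\end{equation}

\begin{theorem}\label{thm:main}
Let $V$ have an admissible minimum $q_*$. There is a constant $C_0>1$
such that, whenever
\begin{equation}\label{eq:range}
T\ge C_0Q\qquad\text{and}\qquad Q\le\bigl(\ln(T/Q)\bigr)^{-C_0},
\end{equation}
the flow \eqref{eq:nh} has a compact invariant set $\mathcal K$ of
positive measure, which is a union of invariant $(n+1)$-tori, and
$\dist(q,q_*)\le2\sqrt Q$ on $\mathcal K$.

In particular, for every $T>0$ there is a $Q_0>0$ such that
\eqref{eq:nh} is not ergodic for any $Q\in(0,Q_0)$.
\end{theorem}

The hypothesis concerns only the $2$-jet of $V$ at one point. It is
compatible with the flow of $H$ being Anosov on the energy levels that
carry almost all of the Gibbs measure, as happens for a small potential
on a closed, negatively curved manifold. Since $\xi$ is bounded on
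$\mathcal K$, the time average of $|p|^2$ along each orbit in
$\mathcal K$ is exactly $nT$. So these orbits register the correct
temperature, although the configuration stays frozen at the bottom of
one well, however shallow that well is in comparison with $T$.

The mechanism is as follows. A light thermostat that finds the system
almost at rest overshoots. It amplifies the small momentum created by
the force into a brief burst of motion, and then brings the system
almost to rest again. The force selects the direction of the burst, but
the distance travelled is always close to $\pi\sqrt Q$. There is an
orbit that hops back and forth across the well along its stiffest
direction. A logarithmic correction to the length of the hop makes this
orbit elliptic, and its twist turns out to be non-degenerate whenever
\eqref{eq:adm} holds.

\subsection{Generic Potentials and Fluids}

An arbitrarily small change of the potential produces an admissible
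minimum. For a system of particles, a one-body field suffices.

\begin{theorem}\label{thm:generic}
The conclusions of Theorem \ref{thm:main} hold in the following cases.
\begin{enumerate}
\item $M$ is a closed Riemannian manifold, and $V$ belongs to a certain
open and dense subset of $C^\infty(M)$.
\item $H$ describes $N$ particles of arbitrary masses in a flat torus
$\T^m$, with
\[
V=\sum_{i<j}\Phi_{ij}(q_i-q_j)+\sum_iU(q_i).
\]
Here the $\Phi_{ij}$ are any given smooth functions on
$\T^m\setminus\{0\}$ that tend to $+\infty$ at $0$, and $U$ belongs to
a certain open and dense subset of $C^\infty(\T^m)$.
\end{enumerate}
\end{theorem}

The second case includes the periodic Lennard-Jones fluid, with any
number of particles and at any density. Some external field is needed
for the question to be of interest: when $U=0$, the total momentum
gives rise to first integrals of \eqref{eq:nh}.

\subsection{Chains of Oscillators}

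For nearest-neighbour chains, no perturbation is needed.

\begin{theorem}\label{thm:chain}
Let $\Phi$ be smooth with $\Phi''(0)>0$. For every $n\ge1$, the
conclusions of Theorem \ref{thm:main} hold for
\[
H=\sum_{j=1}^n\tfrac12p_j^2+\sum_{j=0}^n\Phi(q_{j+1}-q_j),
\qquad q_0=q_{n+1}=0 .
\]
\end{theorem}

This covers the Fermi--Pasta--Ulam chains. The case $n=1$ includes the
harmonic oscillator, which is therefore non-ergodic for all small
masses, as well as for the large masses of \cite{LLM1}.

\section{Terminology and Notation}\label{sec:notation}

The letters $C,c$ denote positive constants that may change from line
to line. They may depend on $H$ and on an order of differentiation, but
never on $Q$ or $T$. The symbol $O_*(\delta)$ denotes a smooth function
whose $C^r$ norm is at most $C_r\delta$ for each $r$, and $O(k)$, for an
integer $k\ge2$, denotes terms of degree $\ge k$ in a Taylor expansion.
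The standard basis of $\R^n$ is $e_1,\dots,e_n$.

A function $g(\theta,\hat I)$, with $\theta\in\T^m=\R^m/2\pi\Z^m$, is
said to \emph{generate} the exact symplectic map
$(\theta,I)\mapsto(\hat\theta,\hat I)$ defined by
\[
\hat\theta=\theta+\partial_{\hat I}g,\qquad I=\hat I+\partial_\theta g .
\]
A \emph{KAM torus} of such a map is an invariant $C^1$ Lagrangian graph
over $\T^m$ on which the map is conjugate to a Diophantine translation.
The KAM theorem is used in its small-twist form.

\begin{theorem}[\cite{Shang}; see \cite{Poschel} for flows]\label{thm:kam}
Let $B_0$ be a non-singular symmetric $m\times m$ matrix. There are an
integer $r$ and a $\delta_0>0$ with the following property. Let
$\varphi\in\R^m$, $0<t\le1$, and let $E$ be a smooth function on
$\T^m\times[-1,1]^m$ with $\|E\|_{C^r}\le\delta_0$. Then the map
generated by
\begin{equation}\label{eq:gen}
\varphi\cdot\hat I+t\bigl(\tfrac12\hat I\cdot B_0\hat I+E(\theta,\hat I)\bigr)
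\end{equation}
has a compact union of KAM tori that fills at least half of the measure
of $\T^m\times[-1,1]^m$.
\end{theorem}

In the actions $B_0^{-1}\varphi+tI$, this is the usual statement for
the fixed integrable part $\frac12I\cdot B_0I$, on a cube of size $t$,
with Diophantine constant proportional to $t$ and a perturbation of
size $\delta_0t^2$.

\section{The Rescaled Thermostat}\label{sec:rescaled}

Choose coordinates centred at $q_*$ in which, at $q_*$, the metric is
the identity and the Hessian of $V$ is $\diag(\lambda_j)$. Put
\[
q=\sqrt Q\,x,\qquad p=\sqrt{nT}\,v,\qquad \xi=\sqrt{nT/Q}\,z,
\]
and let a prime denote the derivative with respect to the time $\tau$,
measured in units of $\sqrt{Q/(nT)}$. Define
\begin{equation}\label{eq:params}
\eps=\frac{\lambda_1Q}{nT},\qquad L=\ln\frac1\eps,\qquad
a_j=\frac{\lambda_j}{\lambda_1},\qquad A=\diag(a_j).
\end{equation}
Throughout, $\eps$ and $Q$ are small, and $o(1)$ refers to the limit
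$\eps\to0$. Let $G(x)$ be the inverse of the matrix of the metric at
$\sqrt Q\,x$, let $|v|_G^2=v\cdot Gv$, and let
$W(x)=(V(\sqrt Q\,x)-V(0))/(\lambda_1Q)$. On the ball $|x|\le10$,
\begin{equation}\label{eq:GW}
G=\mathrm{Id}+O_*(\sqrt Q),\qquad \nabla W=Ax+O_*(\sqrt Q).
\end{equation}
The equations \eqref{eq:nh} become
\begin{equation}\label{eq:scaled}
x'=Gv,\qquad v'=-\tfrac12v\cdot(\partial_xG)v-\eps\nabla W-zv,\qquad
z'=|v|_G^2-1 .
\end{equation}

Introduce Nos\'e's variables
\begin{equation}\label{eq:sy}
s=\exp\bigl(-\eps W-\tfrac12|v|_G^2-\tfrac12z^2\bigr),\qquad y=sv/\eps .
\end{equation}
They satisfy
\begin{equation}\label{eq:y}
s'=zs,\qquad y'=-\tfrac12v\cdot(\partial_xG)y-s\nabla W .
\end{equation}
As Dettmann and Morriss observed \cite{DM}, the flow is then the
Hamiltonian flow of
\[
\frac{\eps^2|y|_G^2}{2s}+s\bigl(\eps W+\tfrac12z^2+\ln s\bigr)
\]
on its zero level, for the symplectic form
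$\eps\,dx\wedge dy+ds\wedge dz$. The function $ue^{-u^2/2}$ has positive
derivative on $[0,1)$, so $(x,y,z)$ are coordinates on the set
$\{|v|_G<1\}$. The hypersurface
\[
\Sigma=\{z=0,\ |v|_G<1\}
\]
is transverse to the flow, and its return map $\Pi$ preserves
$dx\wedge dy$.

If the force $\eps\nabla W$ is dropped from \eqref{eq:scaled}, then $x$
moves along a geodesic, and its speed $u=|v|_G$ obeys
\begin{equation}\label{eq:free}
u'=-zu,\qquad z'=u^2-1 .
\end{equation}
This system has Hoover's integral $h=\frac12(u^2+z^2)-\ln u$, whose
levels $h>\frac12$ are closed curves. The distance travelled in one
period is
\begin{equation}\label{eq:Theta}
\Theta(h)=\oint u\,d\tau=2\int_{u_-}^{u_+}\frac{du}{\sqrt{2h+2\ln u-u^2}},
\end{equation}
where $u_-<1<u_+$ are the zeros of the radicand.

\begin{lemma}\label{lem:Theta}
For large $L$, the function $\Theta$ extends holomorphically to the
disc $|h-L|\le L/10$, where
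\[
\Theta(h)=\pi+\frac{\pi}{2h}+O\Bigl(\frac{\ln L}{L^2}\Bigr).
\]
Consequently $d\Theta/dh=-\frac{\pi}{2L^2}(1+o(1))$, uniformly for
complex $h$ with $|h-L|\le C$.
\end{lemma}

\begin{remark}
The thermostated free particle is a planar central-force problem with
a logarithmic potential \cite[Lemma 4.1]{B1}, and $\Theta$ is the angle
between successive apocentres. Its behaviour on nearly radial orbits is
known in galactic dynamics \cite{TT}. A proof is included because
control of the derivatives is essential here.
\end{remark}

\begin{proof}
By the contraction principle, $R^2-\ln R^2=2h$ has a holomorphic
solution $R^2=2h+O(\ln L)$ on the disc, with $R=u_+$ for real $h$. Let
$t_1=e^{-L/2}$, and split \eqref{eq:Theta} at $u=Rt_1$.

The substitution $u=Rt$ turns the upper part into
\[
2\int_{t_1}^1\frac{dt}{\sqrt{1-t^2}\,\sqrt{1-2\chi(t)/R^2}},
\qquad \chi(t)=\frac{-\ln t}{1-t^2}\le\frac12-\ln t .
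\]
On the disc, $|2\chi/R^2|\le2/3$, so this integral is holomorphic in
$h$. Integration by parts gives $\int_0^1\chi(1-t^2)^{-1/2}dt=\pi/2$,
and $\chi^2(1-t^2)^{-1/2}$ is integrable. Hence the upper part equals
$\pi+\pi/R^2+O(L^{-2})$.

With $z$ as the variable of integration, the lower part is
$2\int_0^{z_1}u(1-u^2)^{-1}dz$. Here $z_1^2=R^2(1-t_1^2)-L$, and $u$ is
the small root of $ue^{-u^2/2}=e^{z^2/2-h}$. Since
$\operatorname{Re}z_1^2>0$, on the segment from $0$ to $z_1$ one has
\[
|e^{z^2/2-h}|\le|e^{z_1^2/2-h}|=|Rt_1e^{-R^2t_1^2/2}|\le e^{-L/3}.
\]
So the lower part is holomorphic and $O(e^{-L/4})$. The last assertion
follows from Cauchy's estimate.
\end{proof}

\section{The Return Map}\label{sec:return}

Let $\kappa=\int_0^\infty e^{-z^2/2}dz=\sqrt{\pi/2}$. On the set
\[
\mathcal D=\{(x,y): |x|\le2,\ 1\le|y-\kappa Ax|\le3\},
\]
define $F(x,y)=(\hat x,\hat y)$ by a kick, a hop and a second kick:
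\begin{equation}\label{eq:F}
P=y-\kappa Ax,\qquad
\hat x=x+\Theta(L-\ln|P|)\frac{P}{|P|},\qquad
\hat y=P-\kappa A\hat x .
\end{equation}
The map $F$ is odd, and each of its three steps is symplectic. Touma
and Tremaine \cite{TT} use a map of the same kind to model eccentric
stellar orbits.

\begin{lemma}\label{lem:return}
If $\eps$ and $Q$ are small, then $\Pi$ is defined on $\mathcal D$ and
\[
\Pi=F+O_*(\delta),\qquad \delta=\eps^{1/3}+\sqrt Q .
\]
Until it returns, the orbit of $(x,y)$ has its position within distance
$C\delta$ of the segment from $x$ to $\hat x$.
\end{lemma}

\begin{proof}
Cut the orbit at the hypersurfaces
$\Sigma_\pm=\{z=\pm\sqrt L,\ |v|_G<1\}$, and use $(x,y)$ as coordinates
on each.

\emph{From $\Sigma$ to $\Sigma_-$, and from $\Sigma_+$ to $\Sigma$.}
If $|z|\le\sqrt L$, then $\eps e^{z^2/2}\le\eps^{1/2}$. For bounded $y$,
the implicit function theorem applied to \eqref{eq:sy} gives
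\begin{equation}\label{eq:slow}
v=\eps e^{z^2/2}\bigl(1+O_*(\eps)\bigr)y,\qquad
s=e^{-z^2/2}\bigl(1+O_*(\eps)\bigr).
\end{equation}
Here $O_*$ refers to derivatives in $(x,y)$ and is uniform in $z$. Thus
$z'=-1+O_*(\eps)$, and by \eqref{eq:y},
\begin{equation}\label{eq:kick}
\frac{dx}{dz}=O_*(\eps^{1/2}),\qquad
\frac{dy}{dz}=e^{-z^2/2}\,\nabla W(x)+O_*(\eps^{1/2}).
\end{equation}
The $C^r$ norms of the right-hand sides have bounded integrals over
$|z|\le\sqrt L$. In both passages $z$ decreases by $\sqrt L$. By
Gronwall's inequality, both passages are therefore of the form
\begin{equation}\label{eq:half}
(x,y)\longmapsto\bigl(x,\,y-\kappa\nabla W(x)\bigr)+O_*(\eps^{1/2}\sqrt L).
\end{equation}

\emph{From $\Sigma_-$ to $\Sigma_+$.} Start on $\Sigma_-$ with
$|x|\le3$ and $\frac12\le|y|\le4$. Write $v=e^\ell\nu$ with
$|\nu|_G=1$. The equations are
\begin{equation}\label{eq:polar}
\begin{aligned}
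x'&=e^\ell G\nu, &
\nu'&=-\tfrac12e^\ell\,\nu\cdot(\partial_xG)\nu
 -\eps e^{-\ell}\bigl(\nabla W-(\nabla W\cdot G\nu)\nu\bigr),\\
z'&=e^{2\ell}-1, &
\ell'&=-z-\eps e^{-\ell}\,\nabla W\cdot G\nu .
\end{aligned}
\end{equation}
Regard this as a vector field $X_0+X_1$ on an open subset of
$\R^{2n+2}$, where $X_1$ consists of the terms with the factor
$\eps e^{-\ell}$. On $\Sigma_\pm$, by \eqref{eq:sy} and \eqref{eq:slow},
\begin{equation}\label{eq:match}
\nu=\frac{y}{|y|_G},\qquad \ell=-\frac L2+\ln|y|_G+O_*(\eps),\qquad
h=L-\ln|y|_G-\eps W .
\end{equation}

Consider first the orbit of $X_0$. The pair $(e^\ell,z)$ solves
\eqref{eq:free}. So $\ell$ rises to its maximum and then falls back to
its initial value, which it attains on $\Sigma_+$. This arc makes up a
whole period, except for the part where $|z|<\sqrt L$ and $u<1$. By
\eqref{eq:slow}, the missing part contributes $O_*(\eps^{1/2})$ to
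\eqref{eq:Theta}. Hence $(x,\nu)$ follows the geodesic flow through the
distance
\begin{equation}\label{eq:dist}
\Theta(L-\ln|y|_G)+O_*(\eps^{1/2}).
\end{equation}

Along this arc, $|z|\le C\sqrt L$ and
\begin{equation}\label{eq:L1}
\int(1+e^{2\ell})\,d\tau\le C\sqrt L .
\end{equation}
Indeed, where $e^{2\ell}\le2$, the relation $z^2=2h+2\ell-e^{2\ell}$
gives $|\ell'|=|z|\ge\sqrt L$, and the total variation of $\ell$ is
$O(L)$. Where $e^{2\ell}\ge2$, one has $1+e^{2\ell}\le3z'$, and the
total variation of $z$ is $O(\sqrt L)$.

Prolong the arc by one unit of time. Then \eqref{eq:L1} still holds,
and $\ell\ge-L/2-C\sqrt L$. On the unit ball about any point of the arc,
\[
|D^kX_0|\le C(1+e^{2\ell})\quad(k\ge1),\qquad
|D^kX_1|\le\eps^{1/2}e^{C\sqrt L}\quad(k\ge0).
\]
By Gronwall's inequality and \eqref{eq:L1}, the orbit of $X_0+X_1$
stays within $\eps^{1/2}e^{C\sqrt L}$ of that of $X_0$. The $k$-th
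variational equation of either field is linear, with the first
derivative of the field as its coefficient. Its inhomogeneous term is a
sum of higher derivatives of the field applied to lower derivatives of
the flow. Induction on $k$, using \eqref{eq:L1} at each step, shows that
the $k$-th derivatives of the two flows are bounded by $e^{C\sqrt L}$
and differ by at most $\eps^{1/2}e^{C\sqrt L}$. Within one unit of time
of the arrival at $\Sigma_+$, one has $z'=-1+o(1)$. The implicit
function theorem therefore transfers these bounds to the arrival times,
and so to the two passage maps. Since
$\eps^{1/2}e^{C\sqrt L}=O(\eps^{1/3})$, the passage maps differ by
$O_*(\eps^{1/3})$.

By \eqref{eq:match} and \eqref{eq:dist}, up to an error
$O_*(\eps^{1/3})$, the true passage carries the covector $(x,y)$ along
its geodesic through the distance $\Theta(L-\ln|y|_G)$.

\emph{Composition.} By Lemma \ref{lem:Theta}, the derivatives of
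$\Theta$ are bounded in the relevant range. Compose the three passages,
and use \eqref{eq:GW} to replace $G$ by $\mathrm{Id}$ and $\nabla W$ by
$Ax$. This proves both assertions.
\end{proof}

\section{KAM tori in the strong-coupling limit}\label{sec:kam}

\subsection{The Hopping Orbit and its Normal Form}

By Lemma \ref{lem:Theta} and the contraction principle, the equation
$d=\Theta(L-\ln(\kappa d/2))$ has a solution $d=\pi+o(1)$. Since
$\kappa\pi/2=1.96\ldots$, the points $(\pm\frac d2e_1,0)$ lie in the
interior of $\mathcal D$, at a distance from its boundary that is
bounded below. The map $F$ exchanges them. So $S=-F$ fixes
$(-\frac d2e_1,0)$, and $S^2=F^2$ because $F$ is odd.

In the linear coordinates
\[
w^-=-\frac{2}{\kappa d}(y+\kappa Ax),\qquad
w=\frac{2}{\kappa d}(y-\kappa Ax),
\]
the fixed point is $(e_1,e_1)$, the form $dx\wedge dy$ is a constant
multiple of $\sum_ja_j^{-1}dw_j^-\wedge dw_j$, and $S(w^-,w)=(w,w^+)$,
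where
\begin{equation}\label{eq:rec}
\frac{w^++2w+w^-}{4}=f(|w|)\,\frac{Aw}{|w|},\qquad
f(u)=\frac1d\,\Theta\Bigl(L-\ln\frac{\kappa du}{2}\Bigr).
\end{equation}
One has $f(1)=1$. By Lemma \ref{lem:Theta},
$df/du=(1+o(1))/(2L^2u)$ uniformly on the complex disc
$|u-1|\le\frac12$. Therefore
\begin{equation}\label{eq:f}
f(1+\eta)=1+\sigma\Bigl(\eta-\bigl(\tfrac12+o(1)\bigr)\eta^2
+\bigl(\tfrac13+o(1)\bigr)\eta^3+\cdots\Bigr),\qquad
\sigma=\frac{1+o(1)}{2L^2}.
\end{equation}

The derivative of the right-hand side of \eqref{eq:rec} at $e_1$ is
$\diag(\sigma,a_2,\dots,a_n)$, and all of these entries lie in $(0,1)$.
So the fixed point is elliptic, with multipliers $e^{\pm i\varphi_j}$,
where $\varphi_j\in(0,\pi)$ and
\begin{equation}\label{eq:phi}
\cos^2(\varphi_1/2)=\sigma,\qquad\cos^2(\varphi_j/2)=a_j\quad(j\ge2).
\end{equation}
The first angle satisfies $\pi-\varphi_1=(\sqrt2+o(1))/L$. The others do
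not depend on $\eps$, and \eqref{eq:adm} says precisely that
\begin{equation}\label{eq:nonres}
\varphi_j\ne\frac\pi2,\qquad\varphi_i\ne\varphi_j,\qquad
\varphi_i+\varphi_j\ne\pi\qquad(i,j\ge2,\ i\ne j).
\end{equation}

Define polar coordinates $(\theta_j,\rho_j)$ and actions $I_j$ by
\begin{equation}\label{eq:aa}
(w-e_1)_j=\sqrt{2\rho_j}\cos\theta_j,\qquad
(w^--e_1)_j=\sqrt{2\rho_j}\cos(\theta_j-\varphi_j),\qquad \rho=DI,
\end{equation}
where $D=\diag(a_j/\sin\varphi_j)$. Then
$\sum_ja_j^{-1}dw_j^-\wedge dw_j=d\theta\wedge dI$, and the linear part
of $S$ is $\theta\mapsto\theta+\varphi$. Let $Z\in\R^{2n}$ be the
cartesian coordinates $\sqrt{2I_j}(\cos\theta_j,\sin\theta_j)$.

\begin{lemma}\label{lem:bnf}
Assume \eqref{eq:adm}. For large $L$ there are a symmetric matrix $B$
and an analytic symplectic map $\Psi(Z)=Z+O(2)$ such that
\[
\Psi^{-1}\circ S\circ\Psi=\mathcal N+O(4),\qquad
\mathcal N(\theta,I)=(\theta+\varphi+BI,\,I).
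\]
The maps $\Psi^{\pm1}$ and the remainder are holomorphic and bounded by
$L^C$ on a complex ball $|Z|\le L^{-C}$. Moreover, $B$ is invertible and
$\|B\|,\|B^{-1}\|\le L^C$.
\end{lemma}

\begin{remark}
Condition \eqref{eq:nonres} permits resonances of order $3$ and $4$,
such as $\varphi_2+\varphi_3=\varphi_4$. The symmetry of $S$ makes them
harmless. The true map $\Pi$ lacks this symmetry, and it is not put in
normal form.
\end{remark}

\begin{proof}
\emph{Existence.} The map $S$ is holomorphic and bounded on a fixed
complex neighbourhood of $(e_1,e_1)$. The linear change of coordinates
to $Z$, and its inverse, have norm at most $L^C$.

For each $j\ge2$, $S$ commutes with the reflection
$(w_j^-,w_j)\mapsto-(w_j^-,w_j)$, that is, with
$\theta_j\mapsto\theta_j+\pi$. Birkhoff's normalization can be carried
out with cubic and quartic Hamiltonians that are invariant under these
reflections. It then involves only the harmonics $e^{ik\cdot\theta}$
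with $\sum|k_j|\le4$ and $k_2,\dots,k_n$ even. The non-zero such $k$ are
\[
k_1e_1\ \ (1\le|k_1|\le4),\qquad k_1e_1\pm2e_j\ \ (|k_1|\le2),\qquad
\pm4e_j,\qquad\pm2e_i\pm2e_j,
\]
with $i,j\ge2$ and $i\ne j$. For the first family,
$|e^{ik\cdot\varphi}-1|\ge c/L$. For the others, this divisor has a
non-zero limit as $\varphi_1\to\pi$, by \eqref{eq:nonres}. The two
normalizing steps involve finitely many divisions by these numbers, so
the normalizing Hamiltonians and $B$ have coefficients bounded by
$L^C$. Let $\Psi$ be the composition of their time-one maps. It
commutes with the reflections. This proves everything except the
assertion about $B^{-1}$.

\emph{A formula for $B$.} Write the $w$-component of $\Psi$ as
\[
w(\theta,I)=e_1+w^{(1)}+w^{(2)}+w^{(3)}+O(4),
\]
where $w^{(k)}$ is homogeneous of degree $k$ in $Z$, and $w^{(1)}$ is
given by \eqref{eq:aa}. With $\Omega=\varphi+BI$, the conjugacy implies
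\begin{equation}\label{eq:lind}
\frac{w(\theta+\Omega,I)+2w(\theta,I)+w(\theta-\Omega,I)}4
=f(|w|)\frac{Aw}{|w|}+O(4).
\end{equation}
The operator on the left multiplies $e^{ik\cdot\theta}$ by
$\cos^2(k\cdot\Omega/2)$.

By symmetry, $w_1^{(2)}$ contains only the harmonics $k=0,\pm2e_l$, and
for $j\ge2$, $w_j^{(2)}$ contains only $k=\pm e_j\pm e_1$. So the terms
of degree $2$ in \eqref{eq:lind} determine $w^{(2)}$, with the divisors
\begin{equation}\label{eq:div}
1-\sigma,\qquad\cos^2\varphi_l-\sigma,\qquad
\cos^2\frac{\varphi_j\pm\varphi_1}2-a_j .
\end{equation}
These have non-zero limits as $\eps\to0$; the last tends to $1-2a_j$.

In degree $3$, take the harmonics $\pm e_j$ of the $j$-th component of
\eqref{eq:lind}. The contribution of $w^{(3)}$ cancels by
\eqref{eq:phi}. What remains on the left is
$-\frac12\sin\varphi_j\,(BI)_j\,w_j^{(1)}$. What remains on the right is
determined by $w^{(1)}$ and $w^{(2)}$; write it as
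$a_j(\Gamma\rho)_j\,w_j^{(1)}$, with an $n\times n$ matrix $\Gamma$. Then
\begin{equation}\label{eq:B}
B=-2D\Gamma D .
\end{equation}
Since $D^{-1}$ is bounded, it suffices to show that
$\|\Gamma^{-1}\|\le L^C$.

\emph{The case $n=1$.} Here the right-hand side of \eqref{eq:lind} is
$f(w)$. By \eqref{eq:f} and \eqref{eq:div}, the coefficients of
$w^{(2)}$ are $O(\sigma)$, so the quadratic term of $f$ contributes
$O(\sigma^2)$ to $\Gamma$. The first harmonic of $(w^{(1)})^3$ is
$\frac32\rho\,w^{(1)}$. Hence $\Gamma=\sigma(\frac12+o(1))$, and
$|\Gamma^{-1}|\le CL^2$.

\emph{The case $n\ge2$.} By \eqref{eq:f} and \eqref{eq:div}, $\Gamma$
has a limit $\Gamma_0$ as $\eps\to0$. The limit is found by putting
$f=1$ and $\varphi_1=\pi$ in the calculation, while keeping $\theta_1$ as
an independent angle. Write $w=(1+\eta,\zeta)$ with
$\zeta=(\zeta_2,\dots,\zeta_n)$. Then
\[
\frac{w}{|w|}=\Bigl(1-\tfrac12|\zeta|^2+\eta|\zeta|^2,\ \
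\zeta\bigl(1-\eta+\eta^2-\tfrac12|\zeta|^2\bigr)\Bigr)+O(4).
\]
Since $|\zeta^{(1)}|^2=\sum_{l\ge2}\rho_l(1+\cos2\theta_l)$, the terms of
degree $2$ are
\[
\eta^{(2)}=-\frac12\sum_{l\ge2}\rho_l
\Bigl(1+\frac{\cos2\theta_l}{\cos^2\varphi_l}\Bigr),\qquad
\zeta_j^{(2)}=-\frac{a_j}{1-2a_j}\,\eta^{(1)}\zeta_j^{(1)} .
\]
Put
\[
\beta_j=1+\frac{a_j}{1-2a_j}=\frac{1-a_j}{1-2a_j}\ne0,\qquad
\gamma_j=\tfrac14\tan^2\varphi_j>0 .
\]
In degree $3$, the first component of $w/|w|$ contributes
\[
-\zeta^{(1)}\cdot\zeta^{(2)}+\eta^{(1)}|\zeta^{(1)}|^2
=\eta^{(1)}\sum_{j\ge2}\beta_j\bigl(\zeta_j^{(1)}\bigr)^2 .
\]
So $(\Gamma_0\rho)_1=\sum_{j\ge2}\beta_j\rho_j$. For $j\ge2$, the $j$-th
component contributes
\begin{multline*}
-\eta^{(1)}\zeta_j^{(2)}+\zeta_j^{(1)}\Bigl(-\eta^{(2)}
+\bigl(\eta^{(1)}\bigr)^2-\tfrac12|\zeta^{(1)}|^2\Bigr)\\
=\zeta_j^{(1)}\Bigl(\beta_j\bigl(\eta^{(1)}\bigr)^2
+2\sum_{l\ge2}\gamma_l\rho_l\cos2\theta_l\Bigr).
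\end{multline*}
Note that the mean values of $-\eta^{(2)}$ and
$-\frac12|\zeta^{(1)}|^2$ have cancelled. So
$(\Gamma_0\rho)_j=\beta_j\rho_1+\gamma_j\rho_j$, and
\begin{equation}\label{eq:det}
\Gamma_0=\begin{pmatrix}0&\beta^{\mathsf T}\\ \beta&\diag(\gamma_j)\end{pmatrix},
\qquad
\det\Gamma_0=-\Bigl(\prod_{j\ge2}\gamma_j\Bigr)
\sum_{j\ge2}\frac{\beta_j^2}{\gamma_j}<0 .
\end{equation}
Hence $\Gamma^{-1}$ is bounded for large $L$.
\end{proof}

\subsection{Persistence of the Tori}

The matrix $B$ depends on $L$, so Theorem \ref{thm:kam} is needed with a
threshold that is polynomial in $\|B\|$ and $\|B^{-1}\|$. Explicit
thresholds of this kind are given in \cite{Shang}. The one below follows
from Theorem \ref{thm:kam} by Moser's device of treating the frequencies
as parameters \cite{Moser}. Matrix norms are those induced by the
maximum norm.

\begin{lemma}\label{lem:kam}
There are $r$ and $c_0>0$, depending only on $n$, with the following
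property. Let $B$ be symmetric with $\|B\|,\|B^{-1}\|\le\Lambda$, let
$\varphi\in\R^n$ and $0<t\le1$, and let $E$ be smooth on
$\T^n\times[-1,1]^n$ with $\|E\|_{C^r}\le c_0\Lambda^{-3}$. Then the map
generated by \eqref{eq:gen}, with $B$ in place of $B_0$, has a compact
union of KAM tori of measure at least $c_0\Lambda^{-2n}$.
\end{lemma}

\begin{proof}
Note that $\Lambda\ge1$. Let $\alpha_1=1/(2\Lambda)$ and
$\alpha_2=c_1\Lambda^{-2}$, where $c_1\le\frac12$ is to be chosen. For a
parameter $J\in[-1,1]^n$, substitute
\[
I=\alpha_1B^{-1}J+\alpha_2K,\qquad K\in[-1,1]^n .
\]
In the variables $(\theta,K)$, the map is generated by
\begin{gather*}
g=\varphi\cdot\hat K+t\alpha_1\bigl(J\cdot\hat K+\tilde E\bigr),\\
\tilde E=\frac{\alpha_2}{2\alpha_1}\hat K\cdot B\hat K
+\frac{E(\theta,\alpha_1B^{-1}J+\alpha_2\hat K)}{\alpha_1\alpha_2}.
\end{gather*}
As a function of $(\theta,\hat K,J)$, $\tilde E$ has $C^r$ norm at most
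$C(c_1+c_0/c_1)$, with $C$ depending only on $n$ and $r$.

Now regard $J$ as an action conjugate to a new angle $\psi\in\T^n$. Then
$g$ has the form \eqref{eq:gen} with $m=2n$ and the fixed non-degenerate
quadratic form $J\cdot K$. If $c_1$ and then $c_0$ are small enough,
Theorem \ref{thm:kam} applies. The extended map preserves $J$, so $J$ is
constant on each of its KAM tori. Because such a torus is a Lagrangian
graph, $K$ is then independent of $\psi$ on it. The torus therefore
projects to an invariant Lagrangian graph of the original map.

The translations in $\psi$ preserve the torus and commute with a minimal
translation on it. So they are themselves translations in the
linearizing coordinates, and the map on the projected torus is conjugate
to a quotient of a Diophantine translation, which is again Diophantine.
By Fubini's theorem, for some $J$ the projected tori fill at least half
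of $\T^n\times[-1,1]^n$. In the variables $(\theta,I)$, their measure is
at least $\alpha_2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be as in Lemma \ref{lem:kam}. Put $t=L^{-b}$, where the exponent
$b$ is fixed below, and assume that
\begin{equation}\label{eq:small}
\delta=\eps^{1/3}+\sqrt Q\le t^2 .
\end{equation}
By Lemma \ref{lem:return}, $\Pi^2=S^2+O_*(\delta)$ on a fixed ball about
$(-\frac d2e_1,0)$. Conjugate $\Pi^2$ by $\Psi$, and then by the
dilation $Z\mapsto\sqrt t\,Z$. If $b$ and $L$ are large, the resulting
map is defined on the ball $|Z|^2\le8n$. By Lemma \ref{lem:bnf} and
Cauchy's estimates, its $C^{r+1}$ distance from the twist map
\[
(\theta,I)\longmapsto(\theta+2\varphi+2tBI,\ I)
\]
is at most $L^C(t^{3/2}+\delta t^{-1/2})\le2L^Ct^{3/2}$, where $C$ does
not depend on $b$.

The map is symplectic on a ball, so it is exact. Polar coordinates are
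uniformly regular on $\frac12\le I_j\le4$, and $t\|B\|\le1$ for large
$b$. Hence on $\T^n\times[1,3]^n$ the map is generated by
\[
2\varphi\cdot\hat I+t\bigl(\hat I\cdot B\hat I+E(\theta,\hat I)\bigr),
\qquad\|E\|_{C^r}\le L^Ct^{1/2}=L^{C-b/2}.
\]
Translating the cube to $[-1,1]^n$ changes only the linear and constant
terms. Lemma \ref{lem:bnf} allows $\Lambda=L^C$ for the matrix $2B$. Fix
$b$ so large that $\|E\|_{C^r}\le c_0\Lambda^{-3}$ for all large $L$.
Lemma \ref{lem:kam} then gives a compact union
$\mathcal K_0\subset\Sigma$ of $\Pi^2$-invariant $n$-tori. Its measure in
the coordinates $(x,y)$ is at least $L^{-C}$, for a larger $C$, and it
lies within $o(1)$ of $(-\frac d2e_1,0)$.

Let $\mathcal K$ be the union of the orbits through $\mathcal K_0$.
Since $\Sigma$ is transverse to the flow, $\mathcal K$ is a compact
invariant set of positive measure. Each torus of $\mathcal K_0$ sweeps
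out the mapping torus of a translation, which is an $(n+1)$-torus. By
the last assertion of Lemma \ref{lem:return}, $|x|\le\pi/2+o(1)$ on
$\mathcal K$. So $\dist(q,q_*)\le2\sqrt Q$ there.

The argument required only that $L$ be large and that \eqref{eq:small}
hold. Since $L=\ln(T/Q)+\ln(n/\lambda_1)$ and $\eps=e^{-L}$, both follow
from \eqref{eq:range} when $C_0$ is large. For fixed $T$,
\eqref{eq:range} holds for all small $Q$. Finally, $\mu$ has a positive
density, so both the compact set $\mathcal K$ and its complement have
positive $\mu$-measure.
\end{proof}

\begin{remark}\label{rem:measure}
Fix $T$, suppose that $\mu$ is finite, and normalize it. The variable
$z$ is then Gaussian with variance $1/n$. On the part of $\mathcal K$
where $-1\le z\le0$ and $|v|_G<1$, \eqref{eq:slow} shows that $dq\,dp$ is
comparable to $Q^{n/2}\eps^n\,dx\,dy$. By \eqref{eq:kick}, the passage
from $\Sigma$ to each of these levels of $z$ has Jacobian $1+o(1)$.
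Hence $\mu(\mathcal K)\ge Q^{3n/2}|\ln Q|^{-C}$ for all small $Q$.
\end{remark}

\section{Admissible Minima}\label{sec:minima}

By Theorem \ref{thm:main}, the two remaining theorems follow once an
admissible minimum is exhibited.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
An admissible minimum persists under $C^2$-small changes of $V$, so in
both cases only density needs proof.

In both cases $V$ attains its minimum at some point $q_*$. In the second
case the particles occupy distinct positions there. Use coordinates in
which the metric at $q_*$ is the identity; in the second case, take
mass-weighted orthonormal coordinates for each particle. Let $Y\ge0$ be
the Hessian of $V$ at $q_*$. For each diagonal matrix $\Delta$, there is
a perturbation of $V$ of the permitted kind which depends linearly on
$\Delta$ and equals $\frac12(q-q_*)\cdot\Delta(q-q_*)$ near $q_*$. In the
second case it is obtained by adding to $U$ cut-off quadratic forms,
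supported in disjoint balls about the $N$ positions.

If $\Delta$ is positive definite, then $q_*$ is a non-degenerate local
minimum of the perturbed potential, with Hessian $Y+\Delta$. The product
\[
\prod_{i\ne j}(\lambda_i-\lambda_j)\prod_{i,j,k}(\lambda_i+\lambda_j-\lambda_k)
\]
is symmetric in the eigenvalues of $Y+\Delta$, so it is a polynomial in
$\Delta$. Its homogeneous part of top degree is the same product formed
from the entries of $\Delta$, which does not vanish at
$\Delta=\diag(3,3^2,\dots,3^n)$. So the polynomial is non-zero at some
arbitrarily small positive definite $\Delta$, and then $q_*$ is
admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The origin is a critical point of $V$. Put $m=n+1$ and
$c_k=\cos(k\pi/m)$. The eigenvalues of the Hessian are the distinct
positive numbers $2\Phi''(0)(1-c_k)$, $1\le k\le n$, and the largest is
$2\Phi''(0)(1+c_1)$. So \eqref{eq:adm} can fail only if $m\ge3$ and
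\begin{equation}\label{eq:cos}
c_1+c_i+c_j=1
\end{equation}
for some $1\le i,j<n$.

If $a$ is prime to $2m$, the Galois automorphism
$e^{\mathrm i\pi/m}\mapsto e^{\mathrm ia\pi/m}$ turns \eqref{eq:cos} into
\[
c_a+c_{ai}+c_{aj}=1 .
\]
Since $m$ divides neither $ai$ nor $aj$, the numbers $c_{ai}$ and
$c_{aj}$ belong to $\{c_1,\dots,c_{m-1}\}$. In particular they are at
most $c_1$.

If $m$ is even, take $a=m-1$. Then $c_a=-c_1$, which gives $1\le c_1$, a
contradiction. If $m$ is odd, take $a=m-2$. Then $c_{ai}+c_{aj}=1+c_2$.
Each of the two terms is at least $1+c_2-c_1>c_2$, so both equal $c_1$.
Thus $2c_1=1+c_2=2c_1^2$, which is impossible because $0<c_1<1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Neither a large number of degrees of freedom nor chaotic dynamics of $H$
makes the Nos\'e--Hoover thermostat ergodic. At any temperature, a
sufficiently light thermostat creates invariant tori of its own in each
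admissible well, and generic potentials have such a well.

The result has limits. The threshold $Q_0$ depends on the system, and no
uniformity in $n$ is claimed. The lower bound in Remark
\ref{rem:measure} is small, and it is compatible with a single ergodic
component of nearly full measure. The proof does not treat minima with
multiple normal frequencies, such as those of perfect crystals, nor
thermostats with more than one friction variable.

\begin{thebibliography}{99}

\bibitem{B1}
L.~T. Butler, \emph{Invariant tori for the Nos\'e thermostat near the
high-temperature limit}, arXiv:1702.02238.

\bibitem{B2}
L.~T. Butler, \emph{Nos\'e-thermostated mechanical systems on the
$n$-torus}, arXiv:1708.09104.

\bibitem{B3}
L.~T. Butler, \emph{Invariant tori for a class of singly thermostated
hamiltonians}, arXiv:1806.10198.

\bibitem{B4}
L.~T. Butler, \emph{Invariant tori for multi-dimensional integrable
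hamiltonians coupled to a single thermostat}, arXiv:2107.06830.

\bibitem{DM}
C.~P. Dettmann and G.~P. Morriss, \emph{Hamiltonian reformulation and
pairing of Lyapunov exponents for Nos\'e--Hoover dynamics}, Phys. Rev. E
\textbf{55} (1997), 3693--3696.

\bibitem{Hoover}
W.~G. Hoover, \emph{Canonical dynamics: equilibrium phase-space
distributions}, Phys. Rev. A \textbf{31} (1985), 1695--1697.

\bibitem{LLM1}
F.~Legoll, M.~Luskin, and R.~Moeckel, \emph{Non-ergodicity of the
Nos\'e--Hoover thermostatted harmonic oscillator}, Arch. Ration. Mech.
Anal. \textbf{184} (2007), 449--463.

\bibitem{LLM2}
F.~Legoll, M.~Luskin, and R.~Moeckel, \emph{Non-ergodicity of
Nos\'e--Hoover dynamics}, Nonlinearity \textbf{22} (2009), 1673--1694.

\bibitem{Moser}
J.~Moser, \emph{Convergent series expansions for quasi-periodic
motions}, Math. Ann. \textbf{169} (1967), 136--176.

\bibitem{Nose}
S.~Nos\'e, \emph{A unified formulation of the constant temperature
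molecular dynamics methods}, J. Chem. Phys. \textbf{81} (1984),
511--519.

\bibitem{PHV}
H.~A. Posch, W.~G. Hoover, and F.~J. Vesely, \emph{Canonical dynamics of
the Nos\'e oscillator: stability, order, and chaos}, Phys. Rev. A
\textbf{33} (1986), 4253--4265.

\bibitem{Poschel}
J.~P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor
sets}, Comm. Pure Appl. Math. \textbf{35} (1982), 653--696.

\bibitem{Shang}
Z.-J. Shang, \emph{A note on the KAM theorem for symplectic mappings},
J. Dynam. Differential Equations \textbf{12} (2000), 357--383.

\bibitem{TT}
J.~Touma and S.~Tremaine, \emph{A map for eccentric orbits in
non-axisymmetric potentials}, Mon. Not. R. Astron. Soc. \textbf{292}
(1997), 905--919.

\end{thebibliography}

\end{document}
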